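\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper, centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\hn}[2]{\|#1\|_{#2,\alpha}}

\begin{document}

\title[A short proof of concavity for Robin problems]
{A short proof of concavity for Robin problems\\ with large parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Crasta and Fragal\`a: on a smooth uniformly convex
domain, the Robin ground state is strictly log-concave and the Robin torsion function is
strictly $\frac12$-concave, once the Robin parameter is above a threshold controlled by the
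dimension, the diameter and the boundary curvatures. We write the solution as an average,
along a flow, of a function vanishing on the boundary. The Schauder estimate for the
Dirichlet problem then bounds it independently of the parameter, and the theorem follows by
compactness.
\end{abstract}

\maketitle

\section{Introduction}

On a bounded convex domain, the two basic Dirichlet problems for the Laplacian have solutions
which become concave after a change of unknown. The torsion function has a concave square root,
by Makar-Limanov \cite{ML} in the plane and Kennington \cite{Ken} in any dimension, and the
ground state has a concave logarithm, by Brascamp-Lieb \cite{BL}. The constant rank theorem of
Caffarelli-Friedman \cite{CaFr} and Korevaar-Lewis \cite{KL} makes both properties strict.

Under Robin conditions the picture is different. Andrews-Clutterbuck-Hauer \cite{ACH} found
convex domains whose ground state is not log-concave when the parameter is small, and
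conjectured that log-concavity is restored when it is large. Crasta-Fragal\`a \cite{CF} proved
this, and its analogue for the torsion function, on uniformly convex domains in $\R^N$ of class
$\Cl^m$ with $[m-\frac N2]\geq 4$. Their proof combines Sobolev estimates of high order, a rate
of convergence to the Dirichlet solution, a quantitative Hopf lemma, and a controlled
deformation of the domain into a ball. Recently Ye-Zhang \cite{YZ} reached domains of class
$\Cl^{3,1}$. They obtain the rate of convergence in $\Cl^2$ from a chain of maximum principle
estimates for the gradient, the Hessian and the double normal derivative. Shi-Sun-Zhang
\cite{SSZ} treat the $2$-Hessian operator on domains of class $\Cl^{3,\alpha}$. Their main tool
is a Schauder estimate for linear Robin problems which is uniform in the parameter, and which
they prove by localization and Fourier analysis in a half-space.

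The purpose of this note is to show that the results of \cite{CF} follow in a few lines from the
classical Dirichlet theory. Let $\Omega\subset\R^N$, $N\geq2$, be a bounded open convex set with
outer unit normal $\nu$, and let $\beta>0$. Consider the problem
\begin{equation}\label{f:robin}
\begin{cases}
-\Delta u=\lambda u+\mu & \text{in }\Omega,\\
\partial_\nu u+\beta u=0 & \text{on }\partial\Omega .
\end{cases}
\end{equation}
If $\lambda$ is the first Robin eigenvalue $\lambda^\beta(\Omega)$ and $\mu=0$, a positive
solution is a \emph{Robin ground state}; its normalization has no effect on log-concavity. If
$\lambda=0$ and $\mu=1$, the solution is the \emph{Robin torsion function}.

For $\Omega$ of class $\Cl^m$, the geometric quantities are those of \cite{CF}:
\begin{itemize}
\item[$\cdot$] $d(\Omega)$ is the diameter;
\item[$\cdot$] $\kappa_{min}(\Omega)$ is the least principal curvature on $\partial\Omega$, and
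$\Omega$ is \emph{uniformly convex} if it is positive;
\item[$\cdot$] $\delta_m(\Omega):=\sum_{|\gamma|\leq m}\sup_{x_0\in\partial\Omega}
|\partial^\gamma\varphi_{x_0}(0)|$, where $x_N=\varphi_{x_0}(x')$ is the local equation of
$\partial\Omega$ in orthonormal coordinates centred at $x_0$, with axes along the principal
directions and the inner normal.
\end{itemize}

\begin{theorem}\label{t:ground}
There is a continuous increasing function $\Gamma^*\colon[0,\infty)\to(0,\infty)$, depending only
on $N$, with the following property. If $\Omega\subset\R^N$ is uniformly convex and of class
$\Cl^m$, $m\geq4$, and
\[
\beta\geq\beta^*:=\Gamma^*\big(\delta_m(\Omega)+d(\Omega)+\kappa_{min}(\Omega)^{-1}\big),
\]
then the Robin ground state $u$ is strictly log-concave: $\nabla^2(-\log u)$ is positive definite
on $\Ob$.
\end{theorem}

\begin{theorem}\label{t:torsion}
There is a continuous increasing function $\Gamma^{**}\colon[0,\infty)\to(0,\infty)$, depending
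only on $N$, such that for $\Omega$ as above and
\[
\beta\geq\beta^{**}:=\Gamma^{**}\big(\delta_m(\Omega)+d(\Omega)+\kappa_{min}(\Omega)^{-1}\big),
\]
the Robin torsion function $u$ is strictly $\frac12$-concave: $\nabla^2(-\sqrt u)$ is positive
definite on $\Ob$.
\end{theorem}

Since $[m-\frac N2]\geq4$ forces $m\geq4$, these statements contain
\cite[Theorems 1.1 and 1.2]{CF}, including the continuous monotone dependence of the thresholds.

The proof rests on two observations. The first is that, if $b$ is a vector field extending $\nu$,
the function $w=u+\beta^{-1}b\cdot\nabla u$ vanishes on $\partial\Omega$, and $u$ is an average of
$w$ along the flow of $-b$. Thus $w$ is controlled by the Dirichlet Schauder estimate, and $u$ is
controlled by $w$ \emph{in the same norm}. This gives a $\Cl^{2,\alpha}$ bound independent of
$\beta$. The second is that strict concavity can be phrased as an open condition on
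$(u,\nabla u,\nabla^2u)$ which the Dirichlet solution satisfies on the whole of $\Ob$, even where
it vanishes. The Arzel\`a-Ascoli theorem then concludes the proof, for both problems at once.

We need no rate of convergence, no spectral gap, no quantitative Hopf lemma and no continuity
method. Apart from textbook material, the only results we quote are the Dirichlet theorems
of the first paragraph and the regularity of $u$ for fixed $\beta$. On the other hand, the
compactness argument does not compute $\Gamma^*$ and $\Gamma^{**}$, whereas the constants in
\cite{CF} could in principle be traced.

Several ingredients have antecedents. For a flat boundary, the correspondence between $u$ and $w$
is a known transform, see Bondurant-Fulling \cite{BF}. Differentiating along a vector field
and integrating back is also a familiar device for oblique derivative problems, see for instance
Winzell \cite{Win}. The function $w$ itself occurs in \cite[Section 3]{CF}; there $u$ is recovered
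from it by the triangle inequality, which costs a derivative, so that the uniform bounds have to
be proved beforehand. For a fixed domain and $N\geq3$, the estimate of Theorem~\ref{t:est} below
is contained in \cite{SSZ}, where the strict concavity of the Dirichlet solution is also used in
place of a deformation; what we contribute to that estimate is its short proof. Finally, the
boundary case of Proposition~\ref{p:dir} is a pointwise form of an argument of Korevaar \cite{Kor}.

The two observations are the subject of Sections~\ref{s:est} and~\ref{s:dir}, and they are put
together in Section~\ref{s:proof}. The Appendix, which is not needed for the main results, adapts
the argument to domains of class $\Cl^{2,\alpha}$.

\medskip
{\it Notation.}
We write $B_r$ for the open ball of radius $r$ about the origin, and $B=B_1$. For a unit vector
$\eta$ we set $u_\eta=\nabla u\cdot\eta$ and $u_{\eta\eta}=\langle\nabla^2u\,\eta,\eta\rangle$.
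The norm of $\Cl^{k,\alpha}(\Ob)$ is $\hn{\cdot}{k}$, with $\alpha=\frac12$ except in the Appendix.
For $L>0$, we denote by $\A_L$ the family of uniformly convex domains of class $\Cl^4$ such that
\[
\delta_4(\Omega)\leq L,\qquad d(\Omega)\leq L,\qquad \kappa_{min}(\Omega)\geq 1/L .
\]
The letter $C$ stands for constants depending only on $N$ and $L$.

By a \emph{Robin solution} we mean a Robin ground state or the Robin torsion function. For each
fixed $\beta$, such a function is H\"older continuous on $\Ob$ (see e.g.\ \cite{Nit}), hence belongs
to $\Cl^{2,\alpha}(\Ob)$ when $\Omega$ is of class $\Cl^{2,\alpha}$ \cite[Theorem 6.31]{GT}, and
it is smooth in $\Omega$. It is positive on $\Ob$: being superharmonic and nonconstant, it attains
its minimum at a boundary point, where $\beta u=-\partial_\nu u>0$ by Hopf's lemma.

\section{Uniform Schauder estimates}\label{s:est}

The following is the only estimate on Robin solutions that we shall need.

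\begin{theorem}\label{t:est}
There are constants $\beta_0$ and $C$, depending only on $N$ and $L$, such that for
$\Omega\in\A_L$ and $\beta\geq\beta_0$ every Robin solution satisfies
\begin{equation}\label{f:est}
\hn{u}{2}\leq C\,\hn{\Delta u}{0}.
\end{equation}
\end{theorem}

We first record that some standard facts about a smooth domain hold uniformly in $\A_L$.

\begin{lemma}\label{l:geo}
After a translation, every $\Omega\in\A_L$ has the following properties.
\begin{itemize}
\item[(i)] $\Omega=\Psi(B)$, where $\Psi$ is a $\Cl^4$ diffeomorphism of $\R^N$ fixing the origin,
and the derivatives of orders $1$ to $4$ of $\Psi$ and $\Psi^{-1}$ are bounded by $C$.
\item[(ii)] The normal $\nu$ extends to a vector field $b$ with $\|b\|_{\Cl^3(\R^N)}\leq C$.
\item[(iii)] $\lambda^\beta(\Omega)\leq C$ for every $\beta>0$.
\item[(iv)] If $w\in\Cl^2(\Omega)\cap\Cl^0(\Ob)$ vanishes on $\partial\Omega$ and
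$\Delta w\in\Cl^{0,\alpha}(\Ob)$, then $w\in\Cl^{2,\alpha}(\Ob)$ and
$\hn{w}{2}\leq C\hn{\Delta w}{0}$.
\end{itemize}
\end{lemma}

\begin{proof}
The principal curvatures are at most $L$, so by Blaschke's rolling theorem
\cite[Section 3.2]{Sch} $\Omega$ contains a ball of radius $r=1/L$. We may thus assume
$B_r\subset\Omega\subset B_L$. Testing the Rayleigh quotient with a fixed function supported in
$B_r$ gives (iii).

For $y\neq0$ define $R(y)\in[r,L]$ by $R(y)\,y/|y|\in\partial\Omega$. At each
$x_0\in\partial\Omega$, convexity gives the transversality bound $\nu(x_0)\cdot x_0/|x_0|\geq r/L$.
Hence implicit differentiation of the equation $x_N=\varphi_{x_0}(x')$ bounds by $C$ the
derivatives of $R$ up to order $4$ at $x_0/|x_0|$. Fix a smooth nondecreasing function $\chi$,
equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$, and put
\[
\Psi(y):=\big[r+\chi(|y|)\,(R(y)-r)\big]\,y .
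\]
This map sends each ray from the origin bijectively onto itself, its derivatives of orders $1$ to
$4$ are bounded by $C$, and its Jacobian is at least $r^N$. This proves (i). For (ii) take
$b=\chi(g)\nabla g/|\nabla g|$, with $g=|\Psi^{-1}|$.

Finally, $\Psi$ turns $\Delta$ into an operator on $B$ without zeroth order term, whose
ellipticity constants and $\Cl^1$ norms of the coefficients are controlled by $N$ and $L$. So (iv)
is the Schauder theorem for the Dirichlet problem in $B$ \cite[Theorems 3.7, 6.6 and 6.14]{GT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:est}]
With $b$ as in Lemma~\ref{l:geo}, set
\[
w:=u+\frac1\beta\,b\cdot\nabla u .
\]

{\it Step 1 (estimate of $w$).} The Robin condition says that $w=0$ on $\partial\Omega$. Since
$\nabla\Delta u=-\lambda\nabla u$, in $\Omega$ we have
\[
\Delta w=\Delta u+\frac1\beta\Big[\,2\sum_{i,j}\partial_ib_j\,\partial_{ij}u
+(\Delta b-\lambda b)\cdot\nabla u\Big].
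\]
By Lemma~\ref{l:geo} (ii)--(iv), it follows that $w\in\Cl^{2,\alpha}(\Ob)$ and
\begin{equation}\label{f:w}
\hn{w}{2}\leq C\,\hn{\Delta u}{0}+\frac C\beta\,\hn{u}{2}.
\end{equation}

{\it Step 2 (recovery of $u$).} Let $X_t$ be the flow of $-b$. As $-b$ points strictly inward on
$\partial\Omega$, we have $X_t(\Ob)\subset\Ob$ for $t\geq0$. Integrating the identity
$\frac{d}{dt}\big(e^{-\beta t}\,u\circ X_t\big)=-\beta e^{-\beta t}\,w\circ X_t$, we obtain
\begin{equation}\label{f:average}
u=\int_0^\infty\beta e^{-\beta t}\;w\circ X_t\;dt\qquad\text{on }\Ob .
\end{equation}
For $0\leq t\leq1$, Gronwall's lemma bounds by $C$ the spatial derivatives of $X_t$ of orders $1$
to $3$. By the chain rule, there is $K=K(N,L)>1$ such that $\hn{h\circ X_t}{2}\leq K\hn{h}{2}$ for
these $t$ and all $h\in\Cl^{2,\alpha}(\Ob)$. By iteration, $\hn{w\circ X_t}{2}\leq K^{1+t}\hn{w}{2}$
for all $t\geq0$. Therefore, if $\beta\geq2\log K$, \eqref{f:average} yields
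\begin{equation}\label{f:u}
\hn{u}{2}\leq\frac{K\beta}{\beta-\log K}\,\hn{w}{2}\leq 2K\,\hn{w}{2}.
\end{equation}

Insert \eqref{f:w} into \eqref{f:u}. If also $\beta\geq4KC$, the finite quantity
$2KC\beta^{-1}\hn{u}{2}$ can be absorbed in the left-hand side, and \eqref{f:est} follows.
\end{proof}

\section{Strict convexity in the Dirichlet limit}\label{s:dir}

From now on we set $v=-\log u$ and $\theta=1$ for ground states, and $v=-\sqrt u$ and
$\theta=\frac12$ for torsion functions. In both cases, wherever $u>0$,
\begin{equation}\label{f:hess}
v_{\eta\eta}=\theta\,u^{-1-\theta}\,\big(\theta\,u_\eta^2-u\,u_{\eta\eta}\big).
\end{equation}
For a Dirichlet solution this expression is singular on $\partial\Omega$. We restate its
positivity in a form which is not.

\begin{proposition}\label{p:dir}
Let $\Omega$ be uniformly convex and of class $\Cl^2$, and let $u\in\Cl^2(\Ob)$ be a positive first
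Dirichlet eigenfunction or the Dirichlet torsion function. For every $x\in\Ob$ and every unit vector
$\eta$, we have at $x$
\begin{equation}\label{f:alt}
u\,u_{\eta\eta}<\theta\,u_\eta^2\qquad\text{or}\qquad u_{\eta\eta}<0 .
\end{equation}
\end{proposition}

We use two classical results.
\begin{itemize}
\item[(a)] For these Dirichlet solutions on a bounded convex domain, $v$ is convex
(\cite{BL} for the ground state, \cite[Theorem 4.1]{Ken} for the torsion function).
\item[(b)] Let $v$ be a smooth convex solution of $\Delta v=F(v,\nabla v)$ in a convex open set,
where $F$ is smooth and positive and $1/F$ is convex in its first variable. Then $\nabla^2v$ has
constant rank \cite[Theorem 1]{KL}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{p:dir}]
{\it Interior points.} The function $v$ is convex by (a), and solves respectively
\[
\Delta v=\lambda+|\nabla v|^2\qquad\text{or}\qquad\Delta v=\frac{\frac12+|\nabla v|^2}{-v},
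\]
where $\lambda>0$ is the Dirichlet eigenvalue. In both cases $1/F$ is affine in $v$, so
$\nabla^2v$ has constant rank by (b). At $\partial\Omega$, $v$ tends to a limit ($+\infty$ or $0$)
larger than any of its values. Hence, for small $\varepsilon>0$, the function $v-\varepsilon|x|^2$
has an interior minimum point, at which $\nabla^2v\geq2\varepsilon I$. The rank is therefore $N$,
and by \eqref{f:hess} the first inequality in \eqref{f:alt} holds throughout $\Omega$.

{\it Boundary points.} Here $u(x)=0$, so the first inequality holds unless $u_\eta(x)=0$. In that
case $\eta$ is tangent to $\partial\Omega$, because $\nabla u(x)$ is a nonzero inward normal vector
by Hopf's lemma. Differentiating $u(x',\varphi_x(x'))=0$ twice in the direction $\eta$, we get
\[
u_{\eta\eta}(x)=-|\nabla u(x)|\,(\varphi_x)_{\eta\eta}(0)
\leq-|\nabla u(x)|\,\kappa_{min}(\Omega)<0 .\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{t:ground} and \ref{t:torsion}}\label{s:proof}

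Fix either of the two problems. We claim that for every $L>0$ there is $\beta_L>0$, depending only
on $N$ and $L$, such that $\nabla^2v$ is positive definite on $\Ob$ whenever $\Omega\in\A_L$ and
$\beta\geq\beta_L$.

Suppose not. By \eqref{f:hess}, there are domains $\Omega_j\in\A_L$, Robin solutions $u_j$ on
$\Omega_j$ with parameters $\beta_j\to\infty$, points $x_j\in\overline{\Omega_j}$ and unit vectors
$\eta_j$ such that
\begin{equation}\label{f:fail}
u_j\,(u_j)_{\eta_j\eta_j}\geq\theta\,\big((u_j)_{\eta_j}\big)^2
\qquad\text{and}\qquad(u_j)_{\eta_j\eta_j}\geq0\qquad\text{at }x_j .
\end{equation}
Here the second inequality follows from the first, since $u_j(x_j)>0$.

Write $-\Delta u_j=\lambda_ju_j+\mu$. We may assume $\hn{\Delta u_j}{0}=1$: this is automatic for
torsion functions, and is a choice of normalization for ground states. Then $\hn{u_j}{2}\leq C$ for
large $j$, by Theorem~\ref{t:est}. Translate $\Omega_j$ and take $\Psi_j$ as in Lemma~\ref{l:geo}.
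By the Arzel\`a-Ascoli theorem, along a subsequence, $\Psi_j$ and $\Psi_j^{-1}$ converge in
$\Cl^3_{loc}(\R^N)$ to a diffeomorphism $\Psi$ and its inverse, and $u_j\circ\Psi_j$ converges in
$\Cl^2(\overline B)$. We set $\Omega:=\Psi(B)$ and write the last limit as $u\circ\Psi$, with
$u\in\Cl^2(\Ob)$. By the chain rule,
\begin{equation}\label{f:conv}
(\nabla^ku_j)\circ\Psi_j\to(\nabla^ku)\circ\Psi\quad\text{uniformly on }\overline B,
\qquad k=0,1,2 .
\end{equation}
We may also assume that $x_j\to x\in\Ob$, $\eta_j\to\eta$ and, by Lemma~\ref{l:geo} (iii),
$\lambda_j\to\lambda\geq0$.

Convexity and curvature bounds pass to the limit, so $\Omega$ is a convex domain of class $\Cl^3$
with $\kappa_{min}(\Omega)\geq1/L$. By \eqref{f:conv}, $u\geq0$ and $-\Delta u=\lambda u+\mu$ in
$\Omega$. Moreover $u=0$ on $\partial\Omega$, because
$u_j=-\beta_j^{-1}\partial_\nu u_j\leq C/\beta_j$ on $\partial\Omega_j$. In the torsion case, $u$ is
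thus the Dirichlet torsion function of $\Omega$. In the ground state case,
\[
1=\lambda_j\hn{u_j}{0}\leq C\,\sup_{\Omega_j}\big(u_j+|\nabla u_j|\big)
\]
shows that $u\not\equiv0$. By the strong maximum principle $u$ is a positive Dirichlet
eigenfunction, hence a first one. In either case, letting $j\to\infty$ in \eqref{f:fail}, we find
that both inequalities in \eqref{f:alt} fail at $x$. This contradicts Proposition~\ref{p:dir} and
proves the claim.

To conclude, enlarge the numbers $\beta_L$, $L=1,2,\dots$, so that they increase with $L$. Let
$\Gamma$ be affine on each interval $[L-1,L]$, with $\Gamma(L-1)=\beta_L$. Given $\Omega$ as in the
theorems, put $s=\delta_m(\Omega)+d(\Omega)+\kappa_{min}(\Omega)^{-1}$, and let $L$ be the integer
with $L-1\leq s<L$. Since $\delta_4(\Omega)\leq\delta_m(\Omega)$, we have $\Omega\in\A_L$, and
$\Gamma(s)\geq\beta_L$. So $\Gamma$ serves as $\Gamma^*$ for the first problem and as $\Gamma^{**}$
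for the second. \qed

\section{Appendix: Domains of class \texorpdfstring{$\Cl^{2,\alpha}$}{C2,alpha}}

Whether less boundary regularity suffices is one of the questions raised in \cite{CF}. Running the
argument of Section~\ref{s:est} one derivative lower, we can weaken the $\Cl^{3,1}$ hypothesis of
\cite{YZ}.

\begin{theorem}
Let $\Omega$ be uniformly convex and of class $\Cl^{2,\alpha}$, for some $\alpha\in(0,1)$. For all
sufficiently large $\beta$, the Robin ground state is strictly log-concave and the Robin torsion
function is strictly $\frac12$-concave.
\end{theorem}

\begin{proof}
Constants now depend on $\Omega$ and $\alpha$. It is enough to prove \eqref{f:est} for large
$\beta$, since the compactness argument of Section~\ref{s:proof} then applies with
$\Omega_j=\Omega$ and no change of variables.

Extend $\nu$ to a field $b\in\Cl^{1,\alpha}(\R^N;\R^N)$ with compact support. Let $u_0$ solve
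$\Delta u_0=\Delta u$ in $\Omega$ and vanish on $\partial\Omega$, so that
$\hn{u_0}{2}\leq C\hn{\Delta u}{0}$. Put
\[
z:=\beta(u-u_0),\qquad w:=z+\frac1\beta\,b\cdot\nabla z\in\Cl^{1,\alpha}(\Ob).
\]
The Robin condition gives $w=-b\cdot\nabla u_0$ on $\partial\Omega$. Since $z$ is harmonic,
\[
\Delta w=\frac1\beta\operatorname{div}
\Big[\big(Db+Db^{T}-(\operatorname{div}b)\,I\big)\nabla z\Big]
\]
in the sense of distributions; this is a direct computation for smooth $b$, and follows by
mollification in general. The $\Cl^{1,\alpha}$ estimate for the Dirichlet problem with right-hand
side in divergence form \cite[Theorems 8.16 and 8.33]{GT} gives
\[
\hn{w}{1}\leq C\,\hn{\Delta u}{0}+\frac C\beta\,\hn{z}{1}.
\]
By Gronwall's lemma, the flow of $-b$ is bounded in $\Cl^{1,\alpha}(\Ob)$ for $0\leq t\leq1$.
Hence Step~2 of the proof of Theorem~\ref{t:est}, applied to $z$ in this norm, gives
$\hn{z}{1}\leq C\hn{w}{1}$ for large $\beta$. Absorbing as before, we get
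$\hn{z}{1}\leq C\hn{\Delta u}{0}$.

Finally, $u=u_0+z/\beta$ in $\Omega$ and $\partial_\nu u=-z$ on $\partial\Omega$. By the Schauder
estimate for the Neumann problem \cite[Theorem 6.30]{GT},
\[
\hn{u}{2}\leq C\Big(\sup_\Omega|u|+\hn{z}{1}+\hn{\Delta u}{0}\Big)\leq C\,\hn{\Delta u}{0}.
\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACH} B.~Andrews, J.~Clutterbuck and D.~Hauer,
\emph{Non-concavity of the Robin ground state}, Camb. J. Math. \textbf{8} (2020), 243--310.

\bibitem{BF} J.~D.~Bondurant and S.~A.~Fulling,
\emph{The Dirichlet-to-Robin transform}, J. Phys. A \textbf{38} (2005), 1505--1532.

\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb,
\emph{On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities
for log concave functions, and with an application to the diffusion equation},
J. Funct. Anal. \textbf{22} (1976), 366--389.

\bibitem{CaFr} L.~A.~Caffarelli and A.~Friedman,
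\emph{Convexity of solutions of semilinear elliptic equations},
Duke Math. J. \textbf{52} (1985), 431--456.

\bibitem{CF} G.~Crasta and I.~Fragal\`a,
\emph{Concavity properties of solutions to Robin problems},
Camb. J. Math. \textbf{9} (2021), 177--212; arXiv:2006.07192.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Ken} A.~U.~Kennington,
\emph{Power concavity and boundary value problems},
Indiana Univ. Math. J. \textbf{34} (1985), 687--704.

\bibitem{Kor} N.~J.~Korevaar,
\emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems},
Indiana Univ. Math. J. \textbf{32} (1983), 603--614.

\bibitem{KL} N.~J.~Korevaar and J.~L.~Lewis,
\emph{Convex solutions of certain elliptic equations have constant rank Hessians},
Arch. Rational Mech. Anal. \textbf{97} (1987), 19--32.

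\bibitem{ML} L.~G.~Makar-Limanov,
\emph{Solution of Dirichlet's problem for the equation $\Delta u=-1$ in a convex region},
Math. Notes \textbf{9} (1971), 52--53.

\bibitem{Nit} R.~Nittka,
\emph{Regularity of solutions of linear second order elliptic and parabolic boundary value problems
on Lipschitz domains}, J. Differential Equations \textbf{251} (2011), 860--880.

\bibitem{Sch} R.~Schneider,
\emph{Convex bodies: the Brunn-Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{SSZ} S.~Shi, S.~Sun and Y.~Zhang,
\emph{Power concavity and log-concavity for large-parameter Robin $2$-Hessian problems},
preprint (2026), arXiv:2611.00836.

\bibitem{Win} B.~Winzell,
\emph{The oblique derivative problem I}, Math. Ann. \textbf{229} (1977), 267--278.

\bibitem{YZ} D.~Ye and D.~Zhang,
\emph{Concavity properties of Robin solutions on $C^{3,1}$ uniformly convex domains},
preprint (2026), arXiv:2609.06223.

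\end{thebibliography}

\end{document}
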